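\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CH}{\mathcal{H}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Real forms are the only topological $(B,A,A)$-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in genus at least three, a submanifold of the character variety of a complex simple group which is complex Lagrangian in the Higgs bundle moduli space of every Riemann surface comes from a real form. Away from a proper subvariety, the Lagrangian condition can be dropped.
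\end{abstract}
\maketitle

Higgs bundles for real forms entered the subject with Hitchin's papers \cite{H1,H2}, and they have since been described group by group through spectral data, as in Schaposnik's study of $U(m,m)$ \cite{Sch}. Inside the moduli space of the complex group they form $(B,A,A)$-branes \cite{KW,BS}. On a given Riemann surface such branes are abundant: Hitchin fibres and conormal bundles of submanifolds of the moduli space of stable bundles are examples. Those defined by real forms have a further property: as sets of representations, they stay fixed when the complex structure of the surface varies. We show that this property characterises them.

Earlier classification results concern automorphisms of the moduli space and their fixed points \cite{Bar,GR}, while recent work over Teichm\"uller space concerns the total space of the family and its isomonodromic leaves \cite{BHH,CTW,HSZ,H3}. Here no symmetry, algebraicity or completeness of the brane is assumed.

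Let $S$ be a closed oriented surface of genus $g\geq3$, with fundamental group $\pi$ and Teichm\"uller space $\CT$, and let $G$ be a complex simple group of adjoint type. Let $X$ be the space of conjugacy classes of representations $\pi\to G$ which lie in no proper parabolic subgroup and have trivial centraliser. It is a smooth variety of dimension $N=(2g-2)\dim G$, with complex structure $J$. Each $\Sigma\in\CT$ identifies $X$ with the moduli space of stable simple $G$-Higgs bundles on $\Sigma$. This gives $X$ a second complex structure $I_\Sigma$ and a hyperk\"ahler metric, with $K_\Sigma=I_\Sigma J$.

\begin{definition}
A connected submanifold $Z\subset X$, not necessarily closed, is a $(B,A,A)$-brane for $\Sigma$ if it is complex for $I_\Sigma$ and Lagrangian for the K\"ahler forms $\omega_J$ and $\omega_K$. The types $(A,B,A)$, $(A,A,B)$ and $(B,B,B)$ are defined likewise. A brane is topological if it has the same type for every $\Sigma\in\CT$. A real component of $X$ is a connected component of the fixed set $X^\sigma$ of an antiholomorphic involution $\sigma$ of $G$.
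\end{definition}

We compute the limit of $I_\Sigma$ when a curve is pinched in Section \ref{s:limit}, and study the resulting operators in Section \ref{s:operators}. Real forms appear in Section \ref{s:corr} through the action of the mapping class group, and this gives the main result:

\medskip\noindent
\textbf{Theorem \ref{main}.} \textit{There is a dense Zariski open set $X^\circ\subset X$ such that the following hold.}
\begin{itemize}
\item \textit{The topological $(B,A,A)$-branes in $X$ are exactly the connected open subsets of the real components.}
\item \textit{There are no topological $(A,A,B)$-branes in $X$.}
\item \textit{A connected submanifold of positive dimension which meets $X^\circ$ and is complex for every $I_\Sigma$ is open in $X$ or in a real component.}
\end{itemize}
\medskip

The $(A,B,A)$-branes are the complex Lagrangians for Goldman's form, so all of them are topological. The bound on the genus is sharp (Remark \ref{genus2}). In Theorem \ref{finite} we show that finitely many general complex structures suffice, and that on a single general Riemann surface the only $(B,A,A)$-branes defined by real polynomial equations with algebraic coefficients come from real forms. The group $GL(n,\C)$ is treated in Section \ref{s:gl}.

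\section{THE HITCHIN METRIC ALONG A SIMPLE CURVE}\label{s:limit}

We regard $G$ as a closed subgroup of $SL(\fg)$, defined over $\Q$ by a Chevalley basis. Its rank is $r$, its Killing form is $B$, and traces are taken on $\fg$. The tangent space $T_\rho X=H^1(\pi,\fg_\rho)$ carries Goldman's complex symplectic form $\Omega$, the cup product followed by $B$ \cite{G1}.

Each point of the symmetric space $\CH$ of $G$ defines a Hermitian norm on $\fg$. Given $\Sigma$ and $\rho$, let $f:\tilde S\to\CH$ be the equivariant map of least energy \cite{Cor}. With a suitable choice of scale and of the sign of $\Omega$, Hitchin's metric $h_\Sigma$ \cite{H1} satisfies
\begin{equation}\label{metric}
h_\Sigma(u,u)=\min_{[\nu]=u}\int_\Sigma|\nu|_f^2,\qquad h_\Sigma(u,v)=\operatorname{Re}\Omega(u,I_\Sigma v),
\end{equation}
where $\nu$ runs over the closed $\fg_\rho$-valued $1$-forms representing $u$.

\begin{remark}\label{real}
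If $[\rho]\in X^\sigma$, then $\rho$ itself is fixed by $\sigma'=\Ad(k)\sigma$ for some $k\in G$. The square of $\sigma'$ is inner and fixes $\rho$, so it is trivial. Hence $X^\sigma$ consists of the representations into the real forms $G^{\sigma'}$ in the inner class of $\sigma$. There are finitely many sets $X^\sigma$. They are closed real analytic submanifolds of real dimension $N$, and their components are $(B,A,A)$-branes for every $\Sigma$ \cite{BS}.
\end{remark}

By a \emph{curve} we shall mean an oriented non-separating simple closed curve on $S$. If $\rho(\gamma)$ is regular semisimple, the flat sections of $\fg_\rho$ along $\gamma$ form a Cartan subalgebra $\ft_\gamma$. Let $T_\gamma$ be its torus, and $\kappa_\gamma$ the antilinear involution of $\ft_\gamma$ fixing the coroots. Restriction to $\gamma$ and its transpose give maps
\[
r_\gamma:T_\rho X\to H^1(\gamma,\fg_\rho)\cong\ft_\gamma,\qquad \tau_\gamma:\ft_\gamma\to T_\rho X,\qquad \Omega(u,\tau_\gamma\xi)=B(r_\gamma u,\xi).
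\]
For a cocycle $u$, the vector $r_\gamma u$ is the orthogonal projection of $u(\gamma)$ to $\ft_\gamma$. Thus $r_\gamma$ is the differential of the map obtained by conjugating the holonomy along $\gamma$ into $T_\gamma$.

Suppose that $\alpha$ and $\beta$ cross exactly once, at the base point. By Poincar\'e duality,
\begin{equation}\label{cross}
r_\alpha\tau_\beta=\pm P_{\alpha\beta},
\end{equation}
where $P_{\alpha\beta}:\ft_\beta\to\ft_\alpha$ is the orthogonal projection. For $t\in T_\beta$, let $\rho_t$ be the representation which agrees with $\rho$ on $\pi_1(S\setminus\beta)$ and sends $\alpha$ to $\rho(\alpha)t$. The derivative of $t\mapsto[\rho_t]$ at $1$ is $\pm\tau_\beta$ \cite{G2}, and $t=\rho(\beta)$ gives a Dehn twist.

We call $\gamma$ \emph{admissible} for $\rho$ if $\rho(\gamma)$ is regular semisimple and $\rho(\pi_1(S\setminus\gamma))$ acts irreducibly on $\fg$. This is a Zariski open condition. Fix a metric on $S$ which is flat on a collar $[-1,1]\times\R/\Z$ of $\gamma$, and let $\Sigma_L\in\CT$ be obtained by inserting the cylinder $[0,L]\times\R/\Z$ along $\gamma$. Long cylinders are a standard way to recover lengths from the energy (see \cite{Sl2}). We need the corresponding statement for the metric.

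\begin{proposition}\label{limit}
If $\gamma$ is admissible for $\rho$, then on $T_\rho X$
\[
\lim_{L\to\infty}L^{-1}I_{\Sigma_L}=I_\gamma:=\tau_\gamma\kappa_\gamma r_\gamma .
\]
In particular, a real subspace preserved by every $I_\Sigma$ is preserved by $I_\gamma$.
\end{proposition}

\begin{proof}
Put $a=\rho(\gamma)$ and $|\xi|_0^2=B(\xi,\kappa_\gamma\xi)$ for $\xi\in\ft_\gamma$. By (\ref{metric}) it is enough to show that $L^{-1}h_{\Sigma_L}(u,u)\to|r_\gamma u|_0^2$.

Let $F\subset\CH$ be the flat orbit of $T_\gamma$. At its points the norm on $\ft_\gamma$ is $|\cdot|_0$. The convex function $\delta(p)=\operatorname{dist}(p,ap)$ is $T_\gamma$-invariant. Its sublevel sets are compact modulo $T_\gamma$, since the conjugacy class of $a$ is closed and $T_\gamma$ has finite index in the centraliser of $a$. Projection to $F$ does not increase $\delta$, so $\delta$ attains its minimum $\ell$ on $F$. There are no other minima: by convexity and analyticity, the whole geodesic line perpendicular to $F$ through such a point would consist of minima, contradicting compactness. Consequently, the norms on $\ft_\gamma$ are uniformly equivalent to $|\cdot|_0$ on each sublevel set, and converge uniformly to $|\cdot|_0$ as $\delta\to\ell$.

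Let $S_0$ be $S$ cut along $\gamma$, let $f_L$ be the map of least energy for $\Sigma_L$, and let $(s,\varphi)$ be the coordinates on the cylinder. We write $C$ for constants independent of $L$. The function $e(s)=\int_0^1|df_L|^2d\varphi-\ell^2$ satisfies
\begin{equation}\label{excess}
\ell^2\leq\delta(f_L(s,\varphi))^2\leq\ell^2+e(s).
\end{equation}
Compare $f_L$ with an equivariant map which is independent of $L$ on $S_0$, and which on the cylinder is a geodesic of speed $\ell$ in $F$ parametrised by $\varphi$. This gives
\begin{equation}\label{energy}
\int_0^Le(s)\,ds+\int_{S_0}|df_L|^2\leq C.
\end{equation}
The energy of $f_L$ on unit balls is therefore bounded. As the surfaces $\Sigma_L$ have uniformly bounded geometry, the Bochner inequality \cite{ES} and the mean value inequality give $|df_L|\leq C$.

It follows that $\delta\circ f_L$ is bounded on the cylinder. It also follows that $f_L$ maps a compact fundamental domain for $S_0$ into a fixed compact set. Indeed, otherwise $\rho(\pi_1(S_0))$ would fix a point at infinity of $\CH$, and so lie in a proper parabolic subgroup. Finally, given $\epsilon>0$, the bounds (\ref{excess}) and (\ref{energy}) show that the norms $|\cdot|_{f_L}$ and $|\cdot|_0$ on $\ft_\gamma$ agree within a factor $1+\epsilon$ on the whole circle at height $s$, except for a set of $s$ of measure at most $C_\epsilon$.

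Let $\xi=r_\gamma u$. Represent $u$ by a form which is independent of $L$ on $S_0$ and equals $\xi\,d\varphi$ on the cylinder. The preceding bounds give
\[
h_{\Sigma_L}(u,u)\leq(1+\epsilon)^2L|\xi|_0^2+C(1+C_\epsilon).
\]
Conversely, for any representative $\nu$, the integral of $B(\nu,\kappa_\gamma\xi)$ over each circle is $|\xi|_0^2$. The Cauchy--Schwarz inequality on the non-exceptional circles gives $h_{\Sigma_L}(u,u)\geq(1+\epsilon)^{-2}(L-C_\epsilon)|\xi|_0^2$.
\end{proof}

\section{THE LIMIT OPERATORS}\label{s:operators}

A point of a variety defined over $\overline\Q$ will be called \emph{generic} if it lies on no nowhere dense subvariety defined over $\overline\Q$. A generic element of $G$ generates a Zariski dense subgroup of a maximal torus, and a generic pair acts irreducibly on $\fg$.

The irreducible components of $\Hom(\pi,G)$ are the fibres of the obstruction map to $\pi_1(G)$ \cite{Li}, and every element of the universal cover of $G$ is a commutator \cite{Ree}. Hence restriction to a subsurface of genus $k<g$ with connected boundary maps each component onto $G^{2k}$. In particular, if $\rho$ is generic and $\alpha,\beta$ cross once, then $(\rho(\alpha),\rho(\beta))$ is a generic pair. Moreover, every curve is admissible for such a $\rho$.

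We fix the generators $x_1,\dots,x_{2g}$ of $\pi$ dual to the sides of a $4g$-gon with opposite sides identified. They are simple loops which meet only at the base point, cross pairwise there, and leave it in the order $1,\dots,2g$. Any four of them have a neighbourhood of genus two with connected boundary. Since $g\geq3$, a generic $\rho$ maps any four of them to a generic point of $G^4$. The classes $x_ix_j^k$, for $i\neq j$ and $k\in\Z$, are curves crossing $x_j$ once. For $i<j<k$ the class $x_ix_j^{-1}x_k$ is also a curve, namely a boundary component of a neighbourhood of the three loops.

The first result is a complex counterpart of the infinitesimal transitivity used by Pickrell and Xia \cite{PX}. Its proof uses a division argument in the style of Dixmier \cite{Dix}.

\begin{proposition}\label{span}
Let $\rho$ be generic, and let $A\subset\{1,\dots,2g\}$ have at least two elements. If a cocycle $u$ satisfies $r_\gamma u=0$ for all $\gamma=x_ix_j^k$ with $i\neq j$ in $A$ and $k\in\Z$, then $u$ is a coboundary on $\langle x_i:i\in A\rangle$. Consequently, the images of the $\tau_\gamma$ with $\gamma=x_ix_j^k$ span $T_\rho X$.
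\end{proposition}

\begin{proof}
Let $T$ be a maximal torus, with Lie algebra $\ft$. We claim that for general $x\in\fg$, a vector $y$ orthogonal to the centralisers of all regular semisimple elements of $x+\ft$ lies in $[x,\ft]$.

Let $p_1,\dots,p_r$ be homogeneous generators of the invariant polynomials, and $R=\C[\ft]$. The gradients $\nabla p_i(x+h)$, the operator $\ad(x+h)$, and the pairing with the gradients define a complex
\[
0\to R^r\to R\otimes\fg\to R\otimes\fg\to R^r .
\]
The gradients are a basis of the centraliser at every regular element \cite{Kos}, so the complex is exact where $x+h$ is regular. The non-regular elements have codimension three in $\fg$ \cite{Vel}, hence codimension at least three in $x+\ft$ for general $x$. By the acyclicity lemma \cite{PS}, a complex of free $R$-modules of length three which is exact outside codimension three is exact. Thus $y=[x+h,\xi(h)]$ for a polynomial map $\xi:\ft\to\fg$.

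Choose $\xi$ of least degree $d$, with homogeneous parts $\xi_k$. Then $[h,\xi_d]=0$, so $\xi_d$ takes values in $\ft$, and the claim follows if $d=0$. If $d>0$ we also have $[x,\xi_d]+[h,\xi_{d-1}]=0$. As all root components of $x$ are non-zero, each root $\alpha$ divides $\alpha(\xi_d)$. So $\xi_d$ is tangent to every root hyperplane, as are the $\nabla p_i(h)$. The determinant of these gradients is a non-zero multiple of the product of the positive roots. Cramer's rule therefore gives $\xi_d=\sum q_i(h)\nabla p_i(h)$ with homogeneous polynomials $q_i$. Subtracting $\sum q_i(h)\nabla p_i(x+h)$ from $\xi$ lowers its degree, a contradiction. This proves the claim.

Write $\ft_a$ for the centraliser in $\fg$ of a regular semisimple $a\in G$. If $x+h$ is regular semisimple, the centraliser of $e^{\epsilon x}e^{\epsilon h}$ tends to that of $x+h$ as $\epsilon\to0$. By the claim and semicontinuity, for general $a$ the sum of the $\ft_{at}$, over any Zariski dense set of $t\in T$ with $at$ regular semisimple, has codimension at most $r$. This sum is orthogonal to the $r$-dimensional space $(\Ad a-1)\ft=(\Ad(at)-1)\ft$. Hence for a generic pair $(a,b)$,
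\[
\Big(\sum_{k\in\Z}\ft_{ab^k}\Big)^\perp=(\Ad a-1)\ft_b .
\]

Take $a=\rho(x_i)$ and $b=\rho(x_j)$. Since $r_{x_j}u=0$, after subtracting a coboundary we have $u(x_j)=0$. Then $u(x_ix_j^k)=u(x_i)$ for all $k$, so $u(x_i)\in(\Ad a-1)\ft_b$. Thus $u$ is a coboundary on $\langle x_i,x_j\rangle$.

To pass from pairs to $A$, note that the sum of three general Cartan subalgebras is direct. This is seen on $\ft$ and its conjugates by regular unipotent elements of two opposite Borel subgroups containing $T$. Normalise $u$ to vanish on $x_i$ and $x_j$, and let $l\in A$ be a third index. On $\langle x_i,x_l\rangle$ and $\langle x_j,x_l\rangle$, the cocycle $u$ is the coboundary of some $\xi\in\ft_{x_i}$ and some $\eta\in\ft_{x_j}$ respectively. Then $\xi-\eta\in\ft_{x_l}$, so $\xi=0$ and $u(x_l)=0$. The last assertion follows by duality.
\end{proof}

Since $I_\gamma$ is antilinear, we shall have to consider $\rho$ and its complex conjugate together. Let $H$ be $G$ or $G\times G$, and let $y$ be a point of $X$ or $X\times X$ accordingly. The notation of Section \ref{s:limit} is applied factor by factor. A \emph{symmetry} of $\ft_\gamma$ will mean a complex linear automorphism which permutes the coroots and which, if $H=G\times G$, exchanges the two factors.

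\begin{definition}
Let $U_H$ be the set of points $y$ for which there is a finite set $\mathcal F$ of admissible curves with the following property: for every choice of symmetries $w_\gamma$, the operators $\tau_\gamma w_\gamma r_\gamma$, $\gamma\in\mathcal F$, preserve no proper non-zero complex subspace of the tangent space at $y$.
\end{definition}

\begin{proposition}\label{irred}
The set $U_H$ is Zariski open, is invariant under the mapping class group, and contains every generic point.
\end{proposition}

\begin{proof}
Invariance is clear. For fixed $\mathcal F$, the choices of symmetries form a finite \'etale cover of the locus where $\mathcal F$ is admissible. On this cover the existence of an invariant subspace is a closed condition, so $U_H$ is open.

Let $y$ be generic. By Proposition \ref{span} there is a finite set $\mathcal F$ of curves $x_ix_j^k$, containing all the $x_i$, for which the images of the $\tau_\gamma$ span the tangent space. Let $W$ be an invariant subspace, and put $W_\gamma=r_\gamma W$. If $\alpha,\beta\in\mathcal F$ cross once, then $P_{\alpha\beta}w_\beta W_\beta\subset W_\alpha$ by (\ref{cross}), and $P_{\alpha\beta}$ is invertible by genericity. Hence all the $W_\gamma$ have the same dimension $d$. If $d=0$ then $W=0$, and if $d=\operatorname{rk}H$ then $W$ is the whole space. Suppose that $0<d<\operatorname{rk}H$.

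Write $\ft_{x_i}=\Ad(k_i)\ft$ for $1\leq i\leq4$, with $\ft$ the standard Cartan subalgebra of $H$. Put $P_{ij}=\pr\circ\Ad(k_i^{-1}k_j)|_\ft$, where $\pr$ is the orthogonal projection to $\ft$. We obtain symmetries $w_i$ and $d$-dimensional subspaces $W_i$ of $\ft$ with
\begin{equation}\label{four}
P_{ij}w_jW_j\subset W_i\qquad(i\neq j).
\end{equation}
The existence of such data is a Zariski closed condition on $(k_i)\in(H/T)^4$, defined over $\Q$. By genericity it holds for all $(k_i)$.

Take $k_i=e^{\epsilon\xi_i}$. The form $Q(\xi,\eta)=\pr\circ\ad\xi\ad\eta|_\ft$ is symmetric in $\xi,\eta$, and
\[
P_{ij}=1+\tfrac12\epsilon^2Q(\xi_j-\xi_i,\xi_j-\xi_i)+O(\epsilon^3).
\]
For small $\epsilon$ the inclusions (\ref{four}) are therefore equalities, and $W_1$ is preserved by
\begin{align*}
P_{13}P_{23}^{-1}P_{24}P_{14}^{-1}&=1+\epsilon^2Q(\xi_1-\xi_2,\xi_4-\xi_3)+O(\epsilon^3),\\
P_{12}P_{32}^{-1}P_{34}P_{14}^{-1}&=1+\epsilon^2Q(\xi_1-\xi_3,\xi_4-\xi_2)+O(\epsilon^3).
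\end{align*}
Let $\epsilon\to0$ along a sequence for which the $w_i$ are constant and the $W_i$ converge. By (\ref{four}) the four limits are the same subspace $V$, and $w_iV=V$. Moreover, $V$ is preserved by the two coefficients of $\epsilon^2$.

Let $e_l,f_l$ be Chevalley generators for the simple roots $\alpha_l$ of $H$, and choose $\xi_1=\sum f_l$, $\xi_2=-\sum l\,e_l$, $\xi_3=-\sum e_l$ and $\xi_4=0$. The two coefficients are then
\[
M(h)=\sum_l\alpha_l(h)\alpha_l^\vee,\qquad M'(h)=\sum_l l\,\alpha_l(h)\alpha_l^\vee .
\]
As $M'M^{-1}\alpha_l^\vee=l\alpha_l^\vee$, the space $V$ is spanned by a set of simple coroots. Invariance under $M$ makes this set a union of components of the Dynkin diagram. Since $w_1V=V$, it is empty or the whole diagram, which contradicts the choice of $d$.
\end{proof}

\section{INVARIANT CORRESPONDENCES}\label{s:corr}

The pair $(\rho,\bar\rho)$ need not be generic when $\rho$ is, so we must understand the complement of $U_{G\times G}$. We use the tori generated by Dehn twists, as in \cite{PX}, and an expansion of eigenvalues modelled on the one which Bridgeman, Canary and Labourie apply to the curves $\alpha^n\beta$ for Hitchin representations \cite{BCL}.

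\begin{proposition}\label{corr}
Let $Y\subset X\times X$ be a closed irreducible subvariety, invariant under a subgroup of finite index in the mapping class group. Suppose that each of its projections is dense in a component of $X$. Then $Y$ is a component of $X\times X$, or $Y$ lies in the graph of the map induced by an automorphism of $G$.
\end{proposition}

\begin{proof}
We also write $Y$ for the preimage in $\Hom(\pi,G\times G)$, which is irreducible. Choose $y=(\rho,\rho')\in Y$ generic over a countable algebraically closed field of definition. Then $y$ is a smooth point, and $\rho,\rho'$ are each generic. Primes will denote objects attached to $\rho'$.

\smallskip
\emph{Step 1: the tori.} For a curve $\gamma$, let $D_\gamma\subset T_\gamma\times T_\gamma'$ be the identity component of the Zariski closure of the group generated by $y(\gamma)$. Its Lie algebra $\fd_\gamma$ is rational with respect to the coroot lattice, and maps onto both factors.

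Let $\alpha,\beta$ cross once. A power of the Dehn twist along $\beta$ preserves $Y$, so $y_t\in Y$ for $t\in D_\beta$ near $1$. Thus $\tau_\beta\fd_\beta\subset T_yY$. Next, for $z\in Y$ near $y$, conjugate $z(\alpha)$ to an element of $T_\alpha\times T_\alpha'$ near $y(\alpha)$. This defines an algebraic function of $z$. Since $y$ is generic in $Y$, a character which is trivial on $y(\alpha)$ is trivial on all values of this function. Hence the values lie in $y(\alpha)D_\alpha$, and
\begin{equation}\label{tangent}
r_\alpha(T_yY)\subset\fd_\alpha .
\end{equation}
By (\ref{cross}) we obtain $(P_{\alpha\beta}\oplus P'_{\alpha\beta})\fd_\beta\subset\fd_\alpha$.

The map $P_{\alpha\beta}$ sends no non-zero rational vector into a rational hyperplane. Otherwise genericity would give non-zero $v,v'\in\ft$ with $B(\Ad(k)v,v')=0$ for all $k\in G$, whereas $\fg$ is simple. So $\fd_\beta\cap\ft_\beta\neq0$ implies $\ft_\alpha\subset\fd_\alpha$, and then $\fd_\alpha=\ft_\alpha\oplus\ft'_\alpha$. The same holds for the second factor.

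Any two curves are joined by a chain in which consecutive curves cross once \cite[Chapter 4]{FM}. Hence there are two cases. In the first, $\fd_\gamma=\ft_\gamma\oplus\ft'_\gamma$ for every $\gamma$, and $Y$ is a component by Proposition \ref{span}. In the second, which we assume from now on, every $\fd_\gamma$ is the graph of a rational isomorphism $c_\gamma:\ft_\gamma\to\ft'_\gamma$.

\smallskip
\emph{Step 2: the traces.} We show that $\tr\rho(\alpha)=\tr\rho'(\alpha)$ for every curve $\alpha$. Choose $\beta$ crossing $\alpha$ once, and put $a=\rho(\alpha)$, $a'=\rho'(\alpha)$, $\ft=\ft_\beta$ and $c=c_\beta$. The set of $h\in\ft$ for which $ae^h$ and $a'e^{ch}$ are regular semisimple is the complement of a proper analytic subset, so it is connected. On it, these elements are conjugate to $e^{\lambda(h)}$ and $e^{\lambda'(h)}$, for multivalued holomorphic functions $\lambda,\lambda'$ with values in $\ft,\ft'$. Different branches are related by affine maps. Step 1 gives a relation
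\begin{equation}\label{affine}
\lambda'(h)=C\lambda(h)+v
\end{equation}
near $h=0$, with $C$ a linear isomorphism and $v$ constant. By analytic continuation, any two branches of $\lambda$ and $\lambda'$ satisfy a relation of this form.

Choose $h_0$ in the real span of the coroots such that $h_0$ and $ch_0$ are regular. They determine simple roots $\alpha_i$ of $\ft$ and $\alpha'_i$ of $\ft'$. We compute in the non-empty tube where all $\operatorname{Re}\alpha_i(h)$ and $\operatorname{Re}\alpha'_i(ch)$ are large, and put $z_i=e^{-\alpha_i(h)}$.

Lift $a$ to the universal cover of $G$. By genericity it has a Gauss decomposition $n_-a_0n_+$. On the representation with fundamental weight $\varpi_i$, the operator $e^{-\varpi_i(h)}ae^h$ is a polynomial in $z$. When $z_i=0$ it has rank one, with non-zero eigenvalue $a_0^{\varpi_i}$. So for small $z$ it has a unique eigenvalue $a_0^{\varpi_i}\mu_i(z)$ of largest modulus, with $\log\mu_i$ holomorphic and divisible by $z_i$. If the semisimple part of $ae^h$ is conjugate to $e^\lambda$ with $\operatorname{Re}\lambda$ dominant, then $e^{\varpi_i(\lambda)}$ is an eigenvalue of $ae^h$ of largest modulus. Hence $ae^h$ is regular semisimple in the tube, and one branch of $\lambda$ is
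\[
\lambda(h)=h+\log a_0+E(h),\qquad E(h)=\sum_i\log\mu_i(z)\,\alpha_i^\vee .
\]

When $z_j=0$ for all $j\neq i$, only the weights $\varpi_i$ and $\varpi_i-\alpha_i$ contribute. Let $m=(m_{kl})$ be the $2\times2$ block of $a$ on these weight spaces, and put
\[
\nu_i=m_{12}m_{21}/m_{11}^2,\qquad s_i=\det m/m_{11}^2=a_0^{-\alpha_i}.
\]
Genericity gives $\nu_i\neq0$. The characteristic equation is $\mu_i^2-(1+(\nu_i+s_i)z_i)\mu_i+s_iz_i=0$, so $\mu_i=1+\nu_iz_i+\nu_is_iz_i^2+O(z_i^3)$. Thus the coefficients of $z_i$ and $z_i^2$ in $E$ are
\begin{equation}\label{coeff}
\nu_i\alpha_i^\vee\qquad\text{and}\qquad(\nu_is_i-\tfrac12\nu_i^2)\alpha_i^\vee .
\end{equation}
In the same way, $\lambda'(h)=ch+\log a_0'+E'(ch)$.

Replace $h$ by $h+sh_0$ in (\ref{affine}) and let $s\to\infty$. This shows that $C=c$ and $\log a_0'=c\log a_0+v$, and therefore $E'(ch)=cE(h)$. Both sides of the last identity are absolutely convergent exponential series on a tube, so they have the same coefficients. By (\ref{coeff}) their exponents generate the free monoids on the $-\alpha'_i\circ c$ and on the $-\alpha_i$ respectively. Hence $\alpha'_i\circ c=\alpha_i$ after renumbering.

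The first coefficient in (\ref{coeff}) now gives $\nu'_i\alpha_i'^\vee=\nu_i\,c\alpha_i^\vee$. Applying $\alpha'_i$, we find $\nu'_i=\nu_i$ and $c\alpha_i^\vee=\alpha_i'^\vee$. So $c$ is an isomorphism of root systems. The second coefficient gives $s'_i=s_i$, so $e^v=1$ in the adjoint group. It follows that $\tr(a'e^{ch})=\tr(ae^h)$ in the tube, hence for all $h$, and in particular $\tr a'=\tr a$. As $y$ is generic in $Y$, the two traces of any curve agree at every point of $Y$.

\smallskip
\emph{Step 3: the automorphism.} For a set $A$ of two, three or four indices, let $Y_A\subset G^A\times G^A$ be the closure of the image of $Y$ under evaluation at the $x_i$, $i\in A$. The images of $y$ are generic, so they are smooth points at which the dominant maps below are submersions. Let $(u,u')\in T_yY$. By (\ref{tangent}) and Proposition \ref{span}, if $u$ vanishes on the $x_i$ with $i\in A$, then $u'$ is a coboundary on the group they generate. The same holds with $u$ and $u'$ exchanged. Since $Y_A$ dominates $G^A$ and is invariant under conjugation of either factor,
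\[
\dim Y_A=(|A|+1)\dim G .
\]

For $j\geq3$, consider the germ at $y$ of the fibre of $Y_{12j}\to Y_{12}$. It is a submanifold of $G\times G$ of dimension $\dim G$. Both of its projections to $G$ are immersions, because a coboundary vanishing on $x_1$ and $x_2$ is zero. So it is the graph of a local biholomorphism $\psi_j$ with $\psi_j(\rho(x_j))=\rho'(x_j)$. For distinct $j,k\geq3$, the fibre of $Y_{12jk}\to Y_{12}$ has dimension $2\dim G$, and so it is locally the product of the two graphs. Step 2, applied to the curves $x_jx_k^l$, gives
\begin{equation}\label{trace}
\tr\big(\psi_j(p)\psi_k(q)^l\big)=\tr(pq^l)\qquad(l\in\Z)
\end{equation}
for all $p$ and $q$ in open subsets of $G$.

By Burnside's theorem any non-empty open subset of $G$ spans $\End\fg$. The case $l=1$ therefore shows that each $\psi_j$ extends to a linear automorphism of $\End\fg$, and that $\psi_j$ is the inverse transpose of $\psi_k$ for the trace form. There are at least three indices $j\geq3$, so the $\psi_j$ are all equal to one orthogonal map $\psi$. Now (\ref{trace}) and Zariski density give $\psi(G)\subset G$ and $\psi(q^l)=\psi(q)^l$ on $G$.

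In particular $\psi(1)=1$, and $\psi$ preserves the function $\tr(pq^{-1})$ on $G\times G$. The mixed Hessian of this function along the diagonal is the bi-invariant holomorphic metric $-B$. So $\psi$ is an isometry of $G$. Its differential $\phi$ at $1$ satisfies $\psi(e^\xi)=e^{\phi\xi}$ and preserves the curvature tensor, that is,
\[
\phi\ad[\xi,\eta]\,\phi^{-1}=\ad[\phi\xi,\phi\eta].
\]
Hence conjugation by $\phi$ induces an automorphism $\theta$ of $\ad\fg\cong\fg$. By Schur's lemma $\theta^{-1}\phi$ is a scalar, which is $\pm1$ since it preserves $B$. Thus $\psi(p)=\theta(p)^{\pm1}$.

If the sign were negative, Step 2 applied to $x_3x_4^{-1}x_5$ would give
\[
\tr(pq^{-1}s)=\tr(p^{-1}qs^{-1})=\tr(sq^{-1}p)
\]
for a generic triple $(p,q,s)$. By linearity, the trace of a product of three endomorphisms of $\fg$ would be unchanged on reversing their order, which is false. So $\rho'(x_j)=\theta\rho(x_j)$ for all $j\neq1,2$. The same argument gives an automorphism $\theta'$ with $\rho'(x_j)=\theta'\rho(x_j)$ for all $j\neq3,4$. The two agree on the generic pair $\rho(x_5),\rho(x_6)$, so they are equal. Hence $\rho'=\theta\rho$, and $Y$ lies in the graph of $\theta$.
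\end{proof}

\section{THE TOPOLOGICAL BRANES}\label{s:branes}

We can now define $X^\circ$. By Proposition \ref{irred}, the complement of $U_{G\times G}$ is a nowhere dense subvariety of $X\times X$, and the mapping class group permutes its finitely many irreducible components. By Proposition \ref{corr}, each component lies in the graph of an automorphism of $G$ or has a nowhere dense projection to $X$. Let $\Delta\subset X$ be the union of the closures of these nowhere dense projections and the fixed loci of the non-trivial outer automorphisms of $G$. These fixed loci contain no generic point, so
\[
X^\circ=U_G\setminus(\Delta\cup\bar\Delta)
\]
is a dense Zariski open subset of $X$.

\begin{proposition}\label{point}
Let $\rho\in X^\circ$. If $\rho$ lies in no real component, then no proper non-zero real subspace of $T_\rho X$ is preserved by every $I_\Sigma$. If $\rho\in X^\sigma$, the same is true of $T_\rho X^\sigma$.
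\end{proposition}

\begin{proof}
Let $W$ be a real subspace preserved by every $I_\Sigma$. By Proposition \ref{limit}, it is preserved by $I_\gamma$ for all admissible $\gamma$.

Suppose first that $\rho$ lies in no real component. If $\bar\rho=\theta\rho$ for an automorphism $\theta$, then an antiholomorphic automorphism of $G$ fixes $\rho$. Its square is inner because $\rho\notin\Delta$, and hence trivial, a contradiction. Therefore $(\rho,\bar\rho)\in U_{G\times G}$. The map $u\mapsto(u,\bar u)$ identifies $T_\rho X\otimes_\R\C$ with $T_\rho X\oplus T_{\bar\rho}X$. It takes $I_\gamma$ to $\tau_\gamma w_\gamma r_\gamma$, for the symmetry
\[
w_\gamma(\xi,\xi')=\big(\kappa_\gamma\overline{\xi'},\,\overline{\kappa_\gamma\xi}\big).
\]
So $W\otimes_\R\C$ is zero or the whole space.

Now suppose that $\rho\in X^\sigma$ and $W\subset T_\rho X^\sigma$. By Remark \ref{real} we may assume that $\sigma$ fixes $\rho$, so that $T_\rho X^\sigma=H^1(\pi,\fg^\sigma)$. On this space $I_\gamma$ agrees with the complex linear operator $\tau_\gamma w_\gamma r_\gamma$, for the symmetry $w_\gamma=\kappa_\gamma\sigma$. Since $\rho\in U_G$, the space $W\oplus JW$ is zero or $T_\rho X$.
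\end{proof}

\begin{theorem}\label{main}
For the dense Zariski open set $X^\circ\subset X$, the following hold.
\begin{itemize}
\item The topological $(B,A,A)$-branes in $X$ are exactly the connected open subsets of the real components.
\item There are no topological $(A,A,B)$-branes in $X$.
\item A connected submanifold of positive dimension which meets $X^\circ$ and is complex for every $I_\Sigma$ is open in $X$ or in a real component.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Z$ be as in the last assertion, and not open in $X$. By Proposition \ref{point}, the finitely many closed sets $X^\sigma$ cover $Z\cap X^\circ$. So one of them contains a non-empty open subset of $Z$. The structure $I_\Sigma$ is real analytic, and hence so is $Z$. As $Z$ is connected, $Z\subset X^\sigma$. The second part of Proposition \ref{point} then shows that $Z$ and $X^\sigma$ have the same dimension.

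A brane of type $(B,A,A)$ or $(A,A,B)$ is Lagrangian for the K\"ahler form $\omega_J$. It is therefore totally real of maximal dimension for $J$, and cannot lie in the nowhere dense complex subvariety $X\setminus X^\circ$. Together with Remark \ref{real}, this proves the first assertion.

Finally, let $Z$ be a topological $(A,A,B)$-brane, and let $W$ be its tangent space at a point of $X^\circ$. Since $W$ is preserved by $K_\Sigma$ and $I_\Sigma=JK_\Sigma$, we have $I_\Sigma W=JW$. Hence $(1+J)W$ is preserved by every $I_\Sigma$. As before, an open subset of $Z$ lies in some $X^\sigma$. This is impossible, because $\omega_K$ vanishes on $X^\sigma$ and is non-degenerate on $Z$.
\end{proof}

\begin{remark}
In the last assertion $X^\circ$ cannot in general be replaced by $X$. Representations into a complex subgroup such as $PSp(2m,\C)\subset PGL(2m,\C)$, for $m\geq2$, give proper topological $(B,B,B)$-branes. We do not classify the branes of this type.
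\end{remark}

\begin{remark}\label{genus2}
The first assertion fails in genus two, where the hyperelliptic involution $\iota$ preserves every $\Sigma$. Take $G=PGL(3,\C)$, and let $\sigma$ define the compact form. The components of the fixed set of $\sigma\iota$ are topological $(B,A,A)$-branes. A fixed point is obtained by sending the six generators of the orbifold group of $S/\iota$ to $s_1,s_1,s_2,s_2,s_3,s_3$, for general unitary reflections $s_i$. If such a brane lay in a real component, then $\iota$ would agree with an automorphism of $G$ on a component of $X$. However, $\iota$ inverts the non-separating simple loops and preserves the separating ones, while a general element of $G$ is not conjugate to its inverse. So $\iota$ is neither the identity nor the outer automorphism.
\end{remark}

The harmonic map depends real analytically on the representation and on the metric of the surface \cite{Sl1}. The minimum in (\ref{metric}) is found by inverting the Laplacian on sections of $\fg_\rho$, which has no kernel. Hence $h_\Sigma$ and $I_\Sigma$ are real analytic on $X\times\CT$, and this allows us to weaken the hypothesis of Theorem \ref{main}.

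\begin{theorem}\label{finite}
Let $k=(N+1)^2$. For almost every $(\Sigma_1,\dots,\Sigma_k)\in\CT^k$, every common $(B,A,A)$-brane for $\Sigma_1,\dots,\Sigma_k$ is open in a real component. For almost every $\Sigma\in\CT$, the same is true of every $(B,A,A)$-brane for $\Sigma$ which lies in a real algebraic subset of $X$ of real dimension $N$ defined over $\overline\Q\cap\R$.
\end{theorem}

\begin{proof}
Let $\mathcal G$ be the set of pairs $(\rho,W)$, where $W\subset T_\rho X$ is a real subspace not preserved by all the $I_\Sigma$. It is open in a union of Grassmann bundles, and $\dim\mathcal G\leq2N+N^2<k$. For each pair, the $\Sigma$ with $I_\Sigma W=W$ form a proper analytic subset of $\CT$. Hence the analytic subset of $\mathcal G\times\CT^k$ on which $W$ is preserved by $I_{\Sigma_1},\dots,I_{\Sigma_k}$ has dimension at most
\[
\dim\mathcal G+k(\dim\CT-1)<\dim\CT^k .
\]
Its image in $\CT^k$ has measure zero. Outside this image a common brane is complex for every $I_\Sigma$. It meets $X^\circ$, so Theorem \ref{main} applies.

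For the second assertion, there are countably many such algebraic sets. Decompose each into finitely many connected analytic manifolds. For each piece of dimension $N$, the $\Sigma$ for which it is a $(B,A,A)$-brane form an analytic subset of $\CT$, which is all of $\CT$ or has measure zero. Choose $\Sigma$ outside those of measure zero. A brane $Z$ as in the statement shares an open set with a piece of dimension $N$. By analyticity this piece is a brane for $\Sigma$, hence a topological brane. So an open subset of $Z$, and therefore all of $Z$, lies in a real component.
\end{proof}

\section{TOPOLOGICAL BRANES FOR $GL(n,\C)$}\label{s:gl}

For classical Higgs bundles the determinant has to be taken into account. Let $G=PGL(n,\C)$ with $n\geq2$. Over $X$, the space of irreducible representations of $\pi$ in $GL(n,\C)$ is locally the product $X\times\Hom(\pi,\C^*)$, and this splitting respects the hyperk\"ahler structure for every $\Sigma$.

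\begin{proposition}\label{gl}
Let $Z$ be a topological $(B,A,A)$-brane of irreducible representations in $GL(n,\C)$. Then a single antiholomorphic involution of $PGL(n,\C)$ fixes the projective conjugacy class of every point of $Z$. Moreover, the determinants of the points of $Z$ lie in a single coset of $\Hom(\pi,U(1))$ or of $\Hom(\pi,\R_{>0})$.
\end{proposition}

\begin{proof}
Both conclusions are closed analytic conditions, so it is enough to prove them on some non-empty open subset of $Z$. As in Theorem \ref{main}, the brane has points over $X^\circ$. At such a point, regard $T_\rho X\oplus H^1(S,\C)$ as a module over the real algebra generated by the $I_\Sigma$. By Proposition \ref{point}, the first summand is simple or is the sum of the simple modules $T_\rho X^\sigma$ and $JT_\rho X^\sigma$.

On $H^1(S,\R)\oplus iH^1(S,\R)$, the operator $I_\Sigma$ acts by the Hodge star, with opposite signs on the two summands. The Hodge stars span $\mathfrak{sp}(2g,\R)$, since their span is invariant under $Sp(2g,\Z)$. Taking commutators, we see that the only proper non-zero submodules are these two summands.

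Since $2g<N$, the modules $T_\rho X$ and $H^1(S,\C)$ have no simple factor in common. So the tangent space of $Z$ is the sum of a Lagrangian submodule of each. The existence of the first forces $\rho$ to lie in a real component. The second is $H^1(S,\R)$ or $iH^1(S,\R)$, which gives the assertion on determinants.
\end{proof}

\begin{remark}
The Higgs field of a real form can take regular semisimple values only if the form is quasi-split. Hence a topological $(B,A,A)$-brane for $GL(2m,\C)$ which meets a regular Hitchin fibre is attached to $\mathfrak{sl}(2m,\R)$ or to $\mathfrak{su}(m,m)$. These are the two cases whose spectral data are given, respectively, by points of order two \cite{BS} and by line bundles invariant under the involution of the spectral curve \cite{Sch}.
\end{remark}

\end{document}
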